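\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\Hd}{\mathcal H}
\newcommand{\Deep}{\mathcal D}
\newcommand{\Set}{\mathcal S}
\newcommand{\En}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\one}{\mathbf 1}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\title{The cover time of the giant component\\ of an affiliation network}
\author{Claude}
\date{Autonomous unpublished manuscript}

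\begin{document}
\maketitle

\begin{abstract}
In an affiliation network two actors are adjacent when they have an attribute in common. Sparse random networks of this kind can combine a power law degree distribution with non-vanishing clustering. We determine the cover time of their giant component, which answers a question of Bloznelis, Jaworski and Rybarczyk. For a random intersection graph with prescribed degrees of actors and attributes, we find the leading term of order $n\ln^2n$, the next two terms, and the limit law, which is Gumbel. We assume that these degrees have $2+\eta$ moments and that a positive fraction of them equal one. The result applies to the inhomogeneous, active, passive, uniform and binomial models. Beyond the leading term, which Cooper and Frieze found in that case, it is new even for the giant component of the Erd\H os--R\'enyi graph.
\end{abstract}

{\bf keywords:} complex networks, random intersection graph, giant component, random walk, cover time, effective resistance.

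\smallskip
MSC-class: 05C81, 05C80, 05C82, 60J80.

\section{Introduction and results}

\subsection{Motivation}

Co-authors of a paper, members of a board and sensors holding the same key all form cliques, and many networks are unions of such cliques. Random intersection graphs are the usual model for them. When the mean degree is bounded, these graphs can reproduce two features of real data at once: heavy tailed degrees and a high density of triangles.

Bloznelis, Jaworski and Rybarczyk \cite{BJR} asked how this structure affects the time a random walk needs to visit every vertex. They found the first order asymptotics of the cover time for the binomial model above its connectivity threshold. In that range the degrees are logarithmic and the clustering coefficient tends to zero. They left open the cover time of the connected component in more general models, and singled out two cases: wireless sensor networks, and graphs with a power law and a non-vanishing clustering coefficient.

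We solve this problem in the sparse supercritical regime, for a class of models that contains both cases. Above the connectivity threshold the cover time is decided by vertices of small degree. Here it is decided by long chains of cliques that hang from the rest of the graph. A clique of size $k$ adds $2/k$ to the electrical resistance of such a chain, and this is how clustering enters the answer.

\subsection{The model}

There are $n$ actors and $m=\Theta(n)$ attributes. Actor $v$ has a prescribed degree $d_v\ge0$, attribute $w$ has a prescribed degree $k_w\ge 0$, and $\sum_vd_v=\sum_wk_w=N$. Let $\B$ be a uniformly random simple bipartite graph with these degrees. The intersection graph $\G$ is the simple graph on the actors in which two actors are adjacent if they have a common neighbour in $\B$; see \cite{NSW,HKV1}. We let $n\to\infty$ and assume the following.
\begin{itemize}
\item[(A1)] The empirical distributions of $(d_v)$ and $(k_w)$ converge to the laws of random variables $D$ and $K$.
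\item[(A2)] $\sum_vd_v^{2+\eta}+\sum_wk_w^{2+\eta}=O(n)$ for some $\eta>0$.
\item[(A3)] $\E D(D-1)\cdot\E K(K-1)>\E D\cdot\E K$.
\item[(A4)] $\Prob(D=1)+\Prob(K=1)>0$.
\end{itemize}
By (A3), $\G$ has a giant component \cite{HKV2}, which we denote by $\C$. Condition (A4) holds whenever $D$ or $K$ is mixed Poisson.

The degree of a typical vertex of $\G$ converges in law to $\sum_{i\le D}(K_i^*-1)$, where the $K_i^*$ are independent size-biased copies of $K$. The average clustering coefficient has a positive limit when $\Prob(K\ge3)>0$; see \cite{HKV1} for both facts. So the assumptions allow clustering together with a power law of any exponent greater than $2$, including degrees of infinite variance in $\G$.

We write whp for ``with probability tending to one''. The constants $c,C>0$ and those implicit in $O(\cdot)$ do not depend on $n$.

\subsection{Main result and related results}

Put
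\[
g_n(z)=\frac1N\sum_vd_vz^{d_v-1},\qquad h_n(z)=\frac1N\sum_wk_wz^{k_w-1},
\]
and let $(a_n,b_n)$ be the smallest nonnegative solution of $a_n=h_n(b_n)$, $b_n=g_n(a_n)$. Define $\theta_n$ by
\begin{equation}\label{psi}
\psi_n(\theta_n)=1,\qquad\text{where}\quad
\psi_n(t)=\frac{g_n'(a_n)}{N}\sum_{w:\,k_w\ge2}k_w(k_w-1)\,b_n^{k_w-2}e^{2t/k_w}.
\end{equation}
Let $g,h,a,b,\psi,\theta$ be defined in the same way from the laws of $D$ and $K$. The function $h\circ g$ is convex. Its slope at $1$ exceeds $1$ by (A3), and it is positive at $0$ by (A4). Hence $0<a,b<1$ and $0<\psi(0)=g'(a)h'(b)<1$. It follows that $0<\theta<\infty$ and $(a_n,b_n,\theta_n)\to(a,b,\theta)$.

Let $\tau$ be the number of steps the simple random walk on $\C$ takes to visit every vertex. Given the graph, $\Prob_u$ and $\E_u$ refer to the walk started at $u$. The cover time is $C(\C)=\max_u\E_u\tau$. We write $e(\C)$ for the number of edges of $\C$ and $\gamma$ for Euler's constant.

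\begin{thm}\label{main}
Assume {\rm(A1)--(A4)}. There is a real constant $\beta$, depending only on the laws of $D$ and $K$, such that whp
\begin{equation}\label{mean}
C(\C)=\frac{e(\C)}{2\theta_n}\Bigl(\ln n+\tfrac12\ln\ln n+\beta+\gamma+o(1)\Bigr)^2 ,
\end{equation}
and, for every fixed real $y$, whp
\begin{equation}\label{law}
\max_{u\in\C}\Bigl|\Prob_u\Bigl(\tau\le\frac{e(\C)}{2\theta_n}\bigl(\ln n+\tfrac12\ln\ln n+\beta+y\bigr)^2\Bigr)-e^{-e^{-y}}\Bigr|=o(1).
\end{equation}
In particular, whp
\begin{equation}\label{first}
C(\C)=(1+o(1))\,\frac{\E D\,\bigl(h'(1)-b^2h'(b)\bigr)}{4\theta}\;n\ln^2n .
\end{equation}
\end{thm}

The constant $\beta$ is given in \eqref{constants} in terms of a branching process.

The standard sparse models reduce to this one. In the \emph{active} model the actors choose uniformly random sets of attributes of i.i.d.\ sizes. In the \emph{passive} model the two sides exchange roles \cite{GJ,Bl}. In the \emph{inhomogeneous} model \cite{BD} each side carries i.i.d.\ weights, and $v$ is joined to $w$ independently with probability $\min\{1,x_vy_w/\sqrt{nm}\}$. Constant set sizes in the active model give the \emph{uniform} model of sensor networks \cite{BG}. Constant weights give the \emph{binomial} model.

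\begin{cor}\label{models}
Let $m/n$ tend to a positive constant, and let the set sizes or weights have a finite moment of order $2+\eta$. Then Theorem \ref{main} holds for the active, passive and inhomogeneous models whenever their limit degrees satisfy {\rm(A3)}.
\end{cor}

For example, let each of $n$ sensors hold $d$ out of $m$ keys, where $dn/m\to\kappa$ and $(d-1)\kappa>1$. Then $a=e^{-\kappa(1-b)}$, $b=a^{d-1}$ and whp
\[
C(\C)\sim\frac{d\kappa(1-ab^2)}{4\theta}\,n\ln^2n,\qquad\text{where}\quad (d-1)\kappa b\;\E\, e^{2\theta/(2+\Pi)}=1
\]
and $\Pi$ is Poisson with mean $\kappa b$.

Taking all $k_w=2$ gives graphs without clustering. Then $\theta_n=-\ln g_n'(a_n)$.

\begin{cor}\label{ER}
Theorem \ref{main} with all $k_w=2$ also holds for the uniformly random simple graph with degrees $(d_v)$. For the giant component of $G(n,c/n)$ with $c>1$ fixed, whp
\[
C(\C)=\frac{cx(2-x)}{4(cx-\ln c)}\;n\,\Bigl(\ln n+\tfrac12\ln\ln n+\beta+\gamma+o(1)\Bigr)^2,
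\]
where $x\in(0,1)$ solves $1-x=e^{-cx}$. The limit law \eqref{law} holds with the same prefactor.
\end{cor}

The leading term for $G(n,c/n)$ is the theorem of Cooper and Frieze \cite{CF}, which is the closest earlier result. First order asymptotics are also known for the emerging giant \cite{FPT}, and for classes of degree sequences with minimum degree at least three \cite{ACF} or two \cite{CFL}. Hyperbolic random graphs have both a power law and clustering, and there the cover time is known to be of order $n\ln^2n$ \cite{KSS}. The general theory of \cite{DLP,Zhai} expresses cover times through the Gaussian free field, but its error term is larger here than the corrections in \eqref{mean}. Gumbel limits are known for tori of dimension at least three \cite{Belius}, for classes of transitive graphs \cite{BHT} and for random regular graphs \cite{HK}. In those graphs almost all vertices are about equally hard to hit. Here the vertices that matter form an exceptional set of size $n^{1/2+o(1)}$.

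We can now compare clustered and unclustered graphs of equal edge density, as was done in \cite{BJR}. Take the binomial model with mean degree $c>1$ and mean clique size $\kappa$. The constant in \eqref{first} is
\begin{equation}\label{Psi}
\Psi(c,\kappa)=\frac{c(1-ab^2)}{4\theta},\qquad\text{where}\quad cab\;\E\, e^{2\theta/(2+\Pi)}=1,
\end{equation}
$a=e^{-\kappa(1-b)}$, $b=e^{-c(1-a)/\kappa}$, and $\Pi$ is as above. Let $\Psi_0(c)$ be the constant for $G(n,c/n)$.

\begin{fact}\label{compare}
For fixed $\kappa$ we have $\Psi(c,\kappa)/\Psi_0(c)\to\kappa/(1-e^{-\kappa})>1$ as $c\to\infty$. For fixed $c$ we have $\Psi(c,\kappa)\to0$ as $\kappa\to\infty$.
\end{fact}

Above the connectivity threshold, the intersection graph is always the slower one to cover \cite{BJR}. In the sparse regime either graph can be slower. The giant with large cliques is covered quickly although its number of edges stays of order $n$ uniformly in $\kappa$.

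\subsection{Outline of the proof}

Let $\rho(v)$ be the resistance between $v$ and the stationary distribution. At time $2e(\C)s$, the vertex $v$ is unvisited with probability close to $e^{-s/\rho(v)}$. The number of vertices with $\rho(v)\approx r$ is of order $ne^{-\theta r}$. So the expected number of unvisited vertices is of order
\[
n\int_0^\infty e^{-\theta r-s/r}\,dr\asymp n\sqrt{\ell}\,e^{-\ell},\qquad \ell=2\sqrt{\theta s},
\]
which is of order one when $\ell=\ln n+\frac12\ln\ln n$.

There are three difficulties in making this precise. First, $\rho(v)$ is of order $\ln n$ but is needed up to an additive $o(1)$. Second, the unvisited vertices come in clumps. Third, large cliques can make the mixing time polynomial in $n$ (see \cite{Koval}).

Section \ref{typical} lists the properties of a typical graph. The main one describes the deep parts of the pendant trees and is proved in Section \ref{traps}. The others are proved in Appendix \ref{appA}. Section \ref{visit} estimates the probability that the walk avoids a given set. Section \ref{cover} shows that the number of unvisited clumps is asymptotically Poisson and completes the proof.

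We borrow several ideas: the balance between the depth and the number of pendant paths from \cite{CF}, the exponential approximation of hitting times from \cite{AB}, the change of measure along a spine from \cite{LPP}, and Poisson clumping from \cite{Aldous}. Factorial moments are computed from capacities in \cite{BHT,HK}. Appendix \ref{appA} uses exponential labels as in \cite{JL} and expansion of connected sets as in \cite{FR,BKW}.

\section{Typical graphs}\label{typical}

\subsection{Intersection graphs as networks -- notation}

Edges of $\B$ are called \emph{links}. The \emph{giant of $\B$} is its component containing $\C$. Let $\Delta$ be the maximum degree of $\B$. By (A2) we can fix $\eps>0$ with $\Delta\le n^{1/2-3\eps}$ for large $n$. Put $\vol=2e(\C)$, and let $\pi(v)=\deg_\G(v)/\vol$ be the stationary distribution on $\C$. We write $\mu f$ for the integral of $f$ with respect to $\mu$.

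\emph{Energy.} Give each link $vw$ the length, or resistance, $1/k_w$. In a tree, $\dist$ and $R(x\lr A)$ denote distance and effective resistance for these lengths. Extend each function $f$ on $\C$ to the attributes of the giant by letting $f(w)$ be the average of $f$ over the neighbours of $w$. Put
\[
\En(f)=\sum_{\text{edges }uv\text{ of }\C}(f(u)-f(v))^2,\qquad
\En^*(f)=\sum_{\text{links }vw}k_w(f(v)-f(w))^2 .
\]
No other extension gives a smaller value of $\En^*$. The links at $w$ contribute the sum of $(f(u)-f(v))^2$ over all pairs of neighbours of $w$. Hence
\begin{equation}\label{star}
\En^*(f)=\En(f)+\sum_{\text{edges }uv}(m_{uv}-1)(f(u)-f(v))^2,
\end{equation}
where $m_{uv}$ is the number of common attributes of $u$ and $v$. The sum $\sum(m_{uv}-1)$ is at most the number of $4$-cycles of $\B$. The relaxation time is $\trel=\max_f\vol\cdot\mathrm{Var}_\pi f/\En(f)$.

\emph{Resistance to $\pi$.} A signed measure $\sigma$ on $\C$ of total mass zero has a \emph{potential} $f_\sigma$, which solves $\sum_{u\sim v}(f_\sigma(v)-f_\sigma(u))=\sigma(v)$. The formula $\langle\sigma,\sigma'\rangle=\sigma'f_\sigma$ defines an inner product, and
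\[
\|\sigma\|^2=\En(f_\sigma)=\max_f(\sigma f)^2/\En(f).
\]
With $\one_v$ the unit mass at $v$, put
\[
\Gamma(u,v)=\langle\one_u-\pi,\one_v-\pi\rangle,\qquad\rho(v)=\Gamma(v,v).
\]
For a nonempty proper subset $A$ of $\C$ put
\begin{equation}\label{rhoA}
\rho(A)=\min_{\mu}\|\mu-\pi\|^2=\max\bigl\{(\pi f)^2/\En(f):\ f=0\text{ on }A\bigr\},
\end{equation}
where $\mu$ runs over probability measures on $A$. The minimum is at least the maximum because $\pi f=(\pi-\mu)f$. They are equal because the expected hitting time of $A$, as a function of the starting point, is a potential of $\vol\cdot(\pi-\mu)$ for some such $\mu$.

\emph{Traps.} A \emph{pendant tree} is an induced subtree of the giant of $\B$ that is joined to the rest by a single link. A \emph{trap} is a maximal pendant tree among those attached to an actor. That actor, which is outside the trap, is its \emph{head}. If the giant contains a cycle, any two pendant trees are nested or disjoint. Then distinct traps are disjoint and no head lies in a trap.

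Give the actors independent uniform marks in $[0,1]$. Let $v$ be an actor in a trap with head $x$. Let $\Deep(v)$ be the set of actors of this trap that are farther from $x$ than $v$ is, or equally far and with a larger mark. For $A\subseteq\Deep(v)$ define
\[
\delta_v(A)=\dist(x,v)-R(x\lr A\cup\{v\}),\qquad
\Xi(v)=\sum_{A\subseteq\Deep(v)}(-1)^{|A|}e^{-\theta_n\delta_v(A)} .
\]
We have
\begin{equation}\label{Xi}
0\le\Xi(v)\le1,\qquad\text{and}\qquad\Xi(v)=1\ \text{ if }\Deep(v)=\emptyset .
\end{equation}
To see this, join $x$ to a new vertex $o$ by an edge of length $r$. Run the network walk on the trap together with $x$ and $o$, from $o$, until its local time at $o$ is $\theta_nr^2$. (Local time is occupation time divided by the conductance at $o$.) A set $A$ is avoided with probability $\exp\{-\theta_nr^2/(r+R(x\lr A))\}$. By inclusion--exclusion, $\Xi(v)$ is the limit as $r\to\infty$ of the probability that all of $\Deep(v)$ is visited, given that $v$ is not.

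\subsection{Typical intersection graphs}

For a fixed real $y$ put
\[
\ell=\ln n+\tfrac12\ln\ln n+y,\qquad s=\frac{\ell^2}{4\theta_n},\qquad r_0=\frac{\ell}{2\theta_n},\qquad p_v=e^{-s/\rho(v)} .
\]
Thus $s=\theta_nr_0^2$ and $e^{-s/r_0}=n^{-1/2+o(1)}$.

\begin{lem}\label{props}
Assume {\rm(A1)--(A4)}. There are constants $\alpha>0$ and $\chi\ge\chi_0>0$, depending only on the laws of $D$ and $K$, and integers $M=M_n\to\infty$ with $M\le\ln\ln\ln n$, such that for every fixed $y$ the properties {\bf P0--P5} hold whp.
\end{lem}

\begin{itemize}
\item[\bf P0] $\vol=(1+o(1))\,n\,\E D\,(h'(1)-b^2h'(b))$. The giant of $\B$ contains a cycle. Every pendant tree and every other component has fewer than $\ln^2n$ links. There are at most $\ln n$ cycles of length $4$ in $\B$.
\item[\bf P1] For every $f$ on $\C$ there is a number $c_f$ such that
\[
\sum_x\deg_\B(x)(f(x)-c_f)^2\le\ln^6n\cdot\En(f),\qquad|c_f-\pi f|\le n^{-1/4}\En(f)^{1/2}.
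\]
The sum is over the actors and attributes of the giant.
\item[\bf P2] $\trel\le n^{1/2-2\eps}$.
\item[\bf P3] $\max_v\rho(v)=O(\ln n)$.
\item[\bf P4] For each $u\in\C$ at most $\ln^{14}n$ actors $v$ have $|\Gamma(u,v)|>\ln^{-3}n$.
\item[\bf P5] There is a set $\Set\subseteq\C$ with the following properties.

{\bf P5a} $\sum_{v\in\C\setminus\Set}e^{-s/(\rho(v)+1/2)}=o(1)$.

{\bf P5b} Each $v\in\Set$ lies in a trap whose head $x$ has $\rho(x)\le M+1$. Also $|\rho(v)-r_0|\le2M\sqrt{\ln n}$, $|\Deep(v)|\le M$, and $\delta_v(A)\le M$ for all $A\subseteq\Deep(v)$. In particular $p_v=n^{-1/2+o(1)}$.

{\bf P5c} Up to errors $o(1)$,
\[
\sum_{v\in\Set}p_v=\alpha e^{-y},\qquad\sum_{v\in\Set}p_v\Xi(v)=\alpha\chi e^{-y},\qquad\sum_{v\in\Set:\,\Deep(v)=\emptyset}p_v=\alpha\chi_0e^{-y}.
\]
\end{itemize}

We call a graph with these properties \emph{typical}. Theorem \ref{main} will hold with $\beta=\ln(\alpha\chi)$.

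We prove the lemma in the configuration model. There each vertex has as many \emph{half-links} as its degree, and the half-links of the two sides are matched uniformly at random. Conditioned on being simple, the result is $\B$. The probability of being simple is bounded away from zero when $\Delta=o(N)$ and $\sum d_v^2\sum k_w^2=O(N^2)$; see \cite{BS} and \cite[Theorem 6.1]{Janson}. So it suffices to show that whp the configuration is either not simple or typical.

The next fact uses only {\bf P0}.

\begin{fact}\label{pendant}
Let $T$ be a trap with head $x$. For a nonempty set $A$ of actors of $T$, and for actors $u\in T$ and $u'\in\C\setminus T$,
\[
\rho(A)=\rho(x)+R(x\lr A)+O(n^{-1/2}),\qquad\Gamma(u,u')=\Gamma(x,u')+O(n^{-1/2}).
\]
\end{fact}

\begin{proof}
Let $\mu$ be a probability measure on the actors of $T$, and let $f$ be the potential of $\mu-\one_x$ with $f(x)=0$. Then $f$ vanishes outside $T$ and is $O(\ln^2n)$ on $T$. Also $\pi(T)=O(n^{-1}\ln^4n)$. Hence
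\[
\langle\mu-\one_x,\one_{u'}-\pi\rangle=-\pi f=O(n^{-1/2}).
\]
Taking $\mu=\one_u$ gives the second claim. Taking $u'=x$ gives $\|\mu-\pi\|^2=\|\mu-\one_x\|^2+\rho(x)+O(n^{-1/2})$. By Thomson's principle and \eqref{star}, the minimum of $\|\mu-\one_x\|^2$ over $\mu$ on $A$ is $R(x\lr A)$.
\end{proof}

\section{Traps in $\G$}\label{traps}

Here we prove {\bf P5}, assuming {\bf P0--P4}. We first compute in a branching process and then transfer the result to the graph. In Sections \ref{traps}--\ref{cover} we drop the subscript $n$ from $g_n,h_n,a_n,b_n,\psi_n,\theta_n$. The objects built from the laws of $D$ and $K$ are called the \emph{limit model}. For electrical networks we refer to \cite[Chapter 2]{LP}.

\subsection{The branching process}

The tree $\T$ starts from a copy of a uniformly random actor. Each outgoing half-link chooses an independent uniform half-link of the opposite side, and is joined to it in a fresh copy of its vertex. The other half-links of that copy are outgoing, as are all half-links of the root. Copies of actors receive independent marks. We write $\T^\circ$ for the subtree of an actor other than the root.

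An outgoing half-link is \emph{alive} if the branch beyond it is infinite, and \emph{dead} otherwise. It is dead with probability $a$ at an actor and $b$ at an attribute. The \emph{segment} of an alive half-link is the path that follows alive half-links from it, up to the first vertex with at least two alive outgoing half-links.

Consider a path that enters an attribute $w$, continues to an actor and leaves that actor, with all other outgoing half-links of both vertices dead. Summed over the actor and the two exits, this has weight
\begin{equation}\label{weight}
\omega(w)=g'(a)N^{-1}k_w(k_w-1)b^{k_w-2},
\end{equation}
and it adds $2/k_w$ to the length. By definition $\psi(t)=\sum_w\omega(w)e^{2t/k_w}$, and $\psi(0)<\psi(\theta/2)\le1-c$. Summing geometric series gives the following bounds, uniformly in $n$.
\begin{itemize}
\item[(B1)] Given that a half-link is alive, the number of links of its segment has an exponential tail, and the length $\zeta$ of the segment satisfies $\E e^{\theta\zeta/2}\le C$.
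\item[(B2)] Given that a half-link at $x$ is dead, $\E\sum_ue^{\theta\,\dist(x,u)/2}\le C$, where $u$ runs over the actors of its branch. The size of the branch has an exponential tail.
\end{itemize}
For the last claim, note that a dead branch is a subcritical process whose offspring laws have exponential tails, because $a,b\le1-c$.

Call an actor \emph{thin} if it has exactly one alive outgoing half-link, and the attribute at its other end also has exactly one. Suppose that $\T$ is infinite. Follow the alive half-links from the root $u_0$ along $u_0,w_1,u_1,\dots,w_J,u_J$, where $u_J$ is the first actor that is not thin. We call this path the \emph{stem}. Its $i$-th \emph{step} consists of $u_{i-1}$, $w_i$ and their dead branches. Put
\[
S_j=\sum_{i\le j}2/k_{w_i},\qquad S=S_J .
\]
Let $\Hd$ be the event that $\T^\circ$ is infinite and its root is not thin. Then $\Prob(\Hd)=(1-b)(1-\psi(0))\ge c$.

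Let $\tP$ be the law of an infinite stem with the following independent ingredients.
\begin{itemize}
\item The root is a copy of $v$ with probability proportional to $d_va^{d_v-1}$.
\item Each later actor is a copy of $v$ with probability proportional to $d_v(d_v-1)a^{d_v-2}$.
\item Each attribute is a copy of $w$ with probability $\omega(w)e^{2\theta/k_w}$.
\end{itemize}
The stem uses uniformly chosen half-links, and all side branches are conditioned to be dead. Under $\tP$ we also take an independent tree $\T^\circ$.

The root contributes the weight $n^{-1}\sum_vd_va^{d_v-1}=Nb/n$. Multiplying by the weights \eqref{weight}, we obtain for $j\ge1$ and $\Phi\ge0$
\begin{equation}\label{spine}
\E[\Phi;\,J=j]=\nu\,\tE\bigl[e^{-\theta S_j}\Phi;\,\Hd\bigr],\qquad\nu=\frac{Nb}{n\,g'(a)} .
\end{equation}
On the right, $\Phi$ is evaluated on the first $j$ steps with $\T^\circ$ attached at $u_j$. Under $\tP$ the increments of $S_j$ are i.i.d., lie in $(0,1]$ and have mean $\psi'(\theta)$.

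Define $\Deep$, $\delta$ and $\Xi$ for the root, treating the first $J$ steps as a trap with head $u_J$. Whether an actor of step $i$ belongs to $\Deep$ depends only on the first $i$ steps. If $A$ lies in the first $i$ steps, then
\begin{equation}\label{deltabound}
\delta(A)=S_i-R(u_i\lr A\cup\{u_0\})\le i .
\end{equation}
So these objects also make sense for the infinite stem. A member of $\Deep$ in step $i$ is at distance at least $S_{i-1}$ from the stem. By (B2),
\begin{equation}\label{deep}
\tE\,|\Deep\cap\text{step }i|\le C\,\tE e^{-\theta S_{i-1}/2}=C\,\psi(\theta/2)^{i-1}.
\end{equation}
Thus $\Deep$ is $\tP$-almost surely finite. For fixed $i$, the shape of the first $i$ steps converges in total variation as $n\to\infty$. Together with \eqref{deep} and \eqref{Xi}, this shows that $\tE\,\Xi$ and $\tP(|\Deep|\le j)$ converge to their values in the limit model.

\subsection{The resistance beyond the stem}

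Let $I=\lceil9\log_2\ln n\rceil$, and let $x$ be an actor with an infinite subtree. The \emph{binary flow} from $x$ is the following unit flow. If $x$ has only one alive outgoing half-link, the flow first follows its segment. It then splits equally between the segments of the first two alive outgoing half-links. It splits again at the end of each of these, and stops after $I$ rounds. It ends in $2^I$ atoms of mass $2^{-I}\le\ln^{-9}n$.

Let $Z_x$ be the energy of this flow. Round $i$ has $2^i$ segments, and a segment of length $\zeta$ contributes $4^{-i}\zeta$. Given the earlier rounds, these segments are independent and satisfy (B1). Hence $Z_x$ has bounded mean, given that the subtree is infinite.

Write $Z$ for the energy of the binary flow from the root of $\T^\circ$. On $\Hd$ the initial segment has at most one link. By Jensen's inequality, $\E e^{2\theta4^{-i}\zeta}\le C^{4^{1-i}}$. Therefore
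\begin{equation}\label{expmoment}
\E[e^{2\theta Z};\Hd]\le e^{2\theta}\prod_{i\ge1}C^{2^i4^{1-i}}=O(1).
\end{equation}
The same bound holds for the root of $\T$ on the event $J=0$.

Call $\T^\circ$ \emph{small} if the vertices within $2M$ links of its root have at most $\ln n$ half-links in total. Suppose that $\Hd$ holds and $\T^\circ$ is small. Let $\partial$ be the set of actors that are $2M$ links from the root and have infinite subtrees. Let $\mu$ be the distribution in which the unit current from the root reaches $\partial$. Put
\[
Y^-=R(\text{root}\lr\partial),\qquad Y^+=\min\Bigl\{Z,\ Y^-+\sum_{x\in\partial}\mu(x)^2Z_x\Bigr\}.
\]
If $\T^\circ$ is not small, put $Y^-=0$ and $Y^+=Z$. In both cases $Y^+$ is the energy of a unit flow that ends in atoms of mass at most $\ln^{-9}n$. Since $I\ge2M$, Thomson's principle gives $Y^-\le Y^+\le Z$. In $\T$ we apply these definitions to the subtree of $u_J$ if $J\ge1$. If $J=0$ we put $Y^-=0$ and $Y^+=Z_{u_0}$.

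Let $Y$ be the resistance from the root of $\T^\circ$ to infinity in the limit model.

\begin{lem}\label{head}
If $M\to\infty$ slowly enough, then conditionally on $\Hd$ the tree $\T^\circ$ is small whp, $Y^-\to Y$ in distribution, and $Y^+-Y^-\to0$ in probability.
\end{lem}

\begin{proof}
First consider the limit model, without the restriction to small trees, and let $M\to\infty$. The binary flow with infinitely many rounds shows that $Y<\infty$. So $Y^-$ increases to $Y$, and the currents converge on each link to the unit current to infinity.

The expected sum of $e^{-t\,\dist(\text{root},x)}$ over the actors $x$ that are $2j$ links from the root equals $\bigl(g'(1)\,\E[(K^*-1)e^{-2t/K^*}]\bigr)^j$. For large $t$ this decays geometrically. So almost surely every ray has infinite length, and a flow of finite energy cannot stay bounded below along a ray. By K\"onig's lemma, the largest current through a vertex at depth $j$ tends to zero with $j$. Each atom of $\mu$ is at most the current through any of its ancestors. Hence $\max\mu\to0$ almost surely.

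For fixed $M$, the tree is small whp as $n\to\infty$, and $(Y^-,\max\mu)$ converges in distribution to its counterpart in the limit model. So $(Y^-,\max\mu)\to(Y,0)$ in distribution if $M\to\infty$ slowly enough. Given the first $2M$ levels and $\partial$, the sum $\sum\mu(x)^2Z_x$ has mean at most $C\max\mu$. This proves the last claim.
\end{proof}

Fix such an $M\le\ln\ln\ln n$, and $\eps_n\to0$ with $\Prob(Y^+-Y^->\eps_n\mid\Hd)\to0$. Call $\T^\circ$ \emph{good} if $\Hd$ holds, $\T^\circ$ is small, $Y^+\le M$ and $Y^+-Y^-\le\eps_n$. The constants of Lemma \ref{props} and Theorem \ref{main} are the following quantities of the limit model:
\begin{equation}\label{constants}
\begin{gathered}
\alpha=\sqrt{\frac\pi2}\;\frac{b\,\E D\;\E[e^{\theta Y};\Hd]}{\theta\,\psi'(\theta)\,g'(a)},\\
\chi=\tE\,\Xi,\qquad\chi_0=\tP(\Deep=\emptyset),\qquad\beta=\ln(\alpha\chi).
\end{gathered}
\end{equation}
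By \eqref{expmoment} we have $0<\alpha<\infty$, and by \eqref{Xi} we have $\chi\ge\chi_0$. We show that $\chi_0>0$ at the end of this section.

\subsection{The first moment in the tree}

Let $\A$ be the event that $\T$ is infinite and
\begin{itemize}
\item[(i)] $J>M$;
\item[(ii)] the subtree of $u_J$ is good;
\item[(iii)] $\Deep$ lies in the first $M$ steps and $|\Deep|\le M$;
\item[(iv)] $|S+Y^--r_0|\le M\sqrt{\ln n}$.
\end{itemize}

\begin{lem}\label{tree}
Let $\varphi$ be $1$, $\Xi$, or the indicator of $|\Deep|\le j$ for a fixed $j$. Let $\bar\varphi$ be its $\tP$-mean in the limit model. Then
\begin{align}
n\,\E\bigl[e^{-s/(S+Y^++1)};\ \T\text{ infinite},\ \A^c\bigr]&\to0,\label{treeA}\\
n\,\E\bigl[e^{-s/(S+Y^-)}\varphi;\ \A\bigr]&\to\alpha e^{-y}\bar\varphi.\label{treeB}
\end{align}
\end{lem}

\begin{proof}
Put
\[
F(r)=ne^{-\theta r-s/r}=\frac{e^{-y}}{\sqrt{\ln n}}\exp\Bigl\{-\frac{\theta(r-r_0)^2}{r}\Bigr\}.
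\]
This function is unimodal, and $\int_0^\infty F=(1+o(1))\,e^{-y}\theta^{-1}\sqrt{\pi/2}$. The range $|r-r_0|>\frac12M\sqrt{\ln n}$ contributes $o(1)$ to the integral. If $z$ is a function of the subtree of $u_J$, then \eqref{spine} gives
\begin{equation}\label{spine2}
n\,\E\bigl[e^{-s/(S+z)}\Phi;J=j\bigr]=\nu\,\tE\bigl[e^{\theta z}F(S_j+z)\Phi;\Hd\bigr].
\end{equation}
By Wald's identity, $t<\psi'(\theta)\sum_{j\ge0}\tP(S_j\le t)\le t+1$ for $t\ge0$. Integrating by parts, we get uniformly in $z\ge0$ and in intervals $B$
\begin{equation}\label{renewal}
\sum_{j\ge0}\tE\,(F\one_B)(z+S_j)=\frac1{\psi'(\theta)}\int_{B\cap[z,\infty)}F+O(\ln^{-1/2}n).
\end{equation}
In particular the left side is bounded.

For \eqref{treeA} take $z=Y^++1$, and consider the ways in which $\A$ can fail. We use \eqref{expmoment} in each case.
\begin{itemize}
\item The case $J=0$ contributes $O(n\max_re^{-2\theta r-s/r})=O(ne^{-\sqrt2\,\ell})=o(1)$.
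\item The cases $1\le J\le M$ contribute $O(M\max F)=o(1)$.
\item Failure of (ii) contributes $O(\E[e^{\theta Z};\Hd,\ \T^\circ\text{ not good}])$ by \eqref{spine2} and \eqref{renewal}. This is $o(1)$ by Lemma \ref{head} and the Cauchy--Schwarz inequality.
\item For (iii), let $E$ be an event determined by the first $i$ steps. Condition on these steps and on $\T^\circ$, and apply \eqref{renewal}. This shows that $E\cap\{J\ge i\}$ contributes $O(\tP(E))$. By \eqref{deep}, failure of (iii) contributes $O(\sum_{i>M}\psi(\theta/2)^i+1/M)=o(1)$.
\item If (ii) holds and (iv) fails, then $|S+z-r_0|>\frac12M\sqrt{\ln n}$. This contributes $o(1)$ by \eqref{renewal}.
\end{itemize}

For \eqref{treeB}, let $\varphi_M$ be $\varphi$ computed from the part of $\Deep$ in the first $M$ steps. It lies in $[0,1]$ and equals $\varphi$ on $\A$. By \eqref{treeA}, replacing $\varphi$ by $\varphi_M$ and dropping (iii) and (iv) changes the left side by $o(1)$. Now use \eqref{spine2}, condition on the first $M$ steps and on $\T^\circ$, and apply \eqref{renewal} from the point $S_M+Y^-\le2M$. The left side becomes
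\[
\frac{\nu}{\psi'(\theta)}\;\E\bigl[e^{\theta Y^-};\T^\circ\text{ good}\bigr]\;\tE\varphi_M\int_0^\infty F+o(1).
\]
By Lemma \ref{head}, \eqref{expmoment} and \eqref{deep}, this converges to $\alpha e^{-y}\bar\varphi$.
\end{proof}

\subsection{From the tree to the configuration}

The ball of radius $\ln n$ around a typical vertex is too large to be compared with a tree. We reveal only the part that the constructions above use.

A \emph{query} reveals the partner of one half-link. A \emph{test} of a half-link explores its branch breadth first. It declares the half-link alive as soon as $2\ln^2n$ links have been seen, and dead if the branch is exhausted earlier.

The \emph{search from $v$} carries out the constructions of the last three subsections, with tests in place of true aliveness. It finds the stem with its dead branches, decides whether the subtree of $u_J$ is small, and builds the flows that define $Y^\pm$. It then computes $S$, $Y^\pm$, $\Deep$, $\Xi$ and the indicator of $\A$. At each vertex it tests the outgoing half-links in order, and only until two have been declared alive. The search \emph{fails} in any of three cases:
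\begin{itemize}
\item it needs more than $Q=\ln^{20}n$ queries;
\item a half-link declared alive has no continuation declared alive;
\item a query returns a vertex already seen, which we call a \emph{collision}.
\end{itemize}
The search can be run in the configuration or in $\T$. In $\T$, a collision means seeing two copies of one vertex.

Call a vertex of $\T$ \emph{defective} if one of its outgoing half-links starts a dead branch or a segment with at least $\ln^2n$ links. Also call it defective if it has more than $\ln^2n$ outgoing half-links and fewer than two of the first $\ln^2n$ are alive. The branches of a vertex are independent of the past when the vertex is first seen. By (B1) and (B2), the search therefore sees a defective vertex with probability $O(Q\Delta e^{-c\ln^2n})=O(n^{-9})$. If it sees none, all its tests are correct. It then follows $O(2^I\ln n)$ segments with $O(\ln^6n)$ queries each, so it can fail only by a collision.

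A given sequence of $q\le2Q$ answers without a collision has probability $N^{-q}$ in the tree. In the configuration it has probability
\begin{equation}\label{ratio}
\prod_{i<q}(N-i)^{-1}=(1+O(Q^2/n))\,N^{-q}.
\end{equation}
In either model, the search from $v$ has a collision with probability
\[
O\Bigl(Q^2N^{-2}\Bigl(\sum d_u^2+\sum k_w^2\Bigr)+Qd_v/N\Bigr).
\]
These probabilities sum over $v$ to $O(Q^2)$. So the expected number of actors whose search fails is $O(Q^2)$.

Let $\varphi$ be as in Lemma \ref{tree}. Put $W_v=e^{-s/(S+Y^-)}\varphi$ if the search from $v$ in the configuration succeeds and reports $\A$, and $W_v=0$ otherwise. By (iv), $W_v\le n^{-1/2+o(1)}$. So \eqref{ratio}, the collision bound and \eqref{treeB} give $\E\sum_vW_v\to\alpha e^{-y}\bar\varphi$.

We next bound the second moment. By \eqref{ratio}, pairs of searches that see disjoint sets of vertices contribute at most $(1+o(1))(\E\sum W_v)^2$. Given the search from $v$, the search from $v'$ can meet it only if $v'$ has been seen, or if a new query returns one of the $O(Q\Delta)$ half-links of the vertices seen. The expected number of such $v'$ is $O(Q^2\Delta)$. These pairs therefore contribute $O(Q^2\Delta n^{-1/2+o(1)})=o(1)$. Hence
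\begin{equation}\label{LLN}
\sum_vW_v\to\alpha e^{-y}\bar\varphi\qquad\text{in probability.}
\end{equation}

\subsection{Proof of {\bf P5}}

Assume that the configuration is simple and satisfies {\bf P0--P4}, and let the search from $v$ succeed. By {\bf P0}, $v\in\C$ if and only if some half-link of $v$ is declared alive. For such $v$, a tested half-link leads into a pendant tree if and only if it is declared dead.

If $J\ge1$, the first $J$ steps form a pendant tree attached to $u_J$. Suppose that $u_J$ lay in a trap. Then at $u_J$, and at the next attribute towards the head, only the half-link pointing towards the head could be declared alive. So $u_J$ would be thin, which it is not. Hence $u_J$ is the head of the trap of $v$, and the search reports the true $\Deep(v)$, $\delta_v$ and $\Xi(v)$.

Call $v\in\C$ \emph{exceptional} if its search fails, or if $|\Gamma(v,u)|>\ln^{-3}n$ for some actor $u$ on a $4$-cycle. By {\bf P0}, {\bf P4} and Markov's inequality, whp there are at most $\ln^{41}n$ exceptional actors. We claim that for every other $v\in\C$
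\begin{equation}\label{sandwich}
\rho(v)\le S+Y^++o(1),\qquad\text{and}\qquad\rho(v)\ge S+Y^--o(1)\ \text{ on }\A .
\end{equation}

For the upper bound take $f=\Gamma(v,\cdot)$. Then $\pi f=0$ and $f(v)=\En(f)=\rho(v)$. As $v$ is not exceptional, \eqref{star} gives $\En^*(f)=\rho(v)+o(1)$. The search has found a unit flow in $\B$ from $v$, of energy $S+Y^+$, which ends in a measure $\mu$ with atoms at most $\ln^{-9}n$. By the Cauchy--Schwarz inequality and {\bf P1},
\[
\rho(v)=(f(v)-\mu f)+(\mu f-c_f)+c_f\le\bigl(\sqrt{S+Y^+}+2\ln^{-3/2}n\bigr)\sqrt{\rho(v)+o(1)} .
\]
Together with {\bf P3} this gives the upper bound.

For the lower bound, cut the revealed tree at $\partial$ and keep the part containing $v$. Let $f$ be the voltage on it with $f(v)=1$ and $f=0$ on $\partial$, extended by zero. Every link at a vertex with $f\ne0$ has been revealed. So $\En(f)\le1/(S+Y^-)$ by \eqref{star}, and $\pi f=O(Q^2/n)$. Now use $\rho(v)\ge(1-\pi f)^2/\En(f)$. This proves \eqref{sandwich}.

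Let $\Set$ be the set of actors that are not exceptional and whose search reports $\A$.

By {\bf P3}, each exceptional actor contributes at most $n^{-c}$ to the sum in {\bf P5a}. The other actors outside $\Set$ contribute $o(1)$ whp, by \eqref{sandwich}, \eqref{ratio}, \eqref{treeA} and Markov's inequality. This proves {\bf P5a}.

Property {\bf P5b} follows from the definition of $\A$, \eqref{sandwich}, \eqref{deltabound} and Fact \ref{pendant}.

On $\Set$ we have $\rho(v)=S+Y^-+o(1)$ and $s/\rho(v)^2=O(1)$. So $p_v=(1+o(1))e^{-s/(S+Y^-)}$, and \eqref{LLN} gives
\begin{equation}\label{sums}
\sum_{v\in\Set}p_v\varphi(v)\to\alpha e^{-y}\bar\varphi\qquad\text{in probability.}
\end{equation}
This contains {\bf P5c}.

It remains to show that $\chi_0>0$. A trap contains at most $j+1$ actors $v$ with $|\Deep(v)|\le j$. Its deepest actor $v^*$ has $\Deep(v^*)=\emptyset$, and $\rho(v)\le\rho(v^*)+O(n^{-1/2})$ by Fact \ref{pendant}. The traps with $v^*\notin\Set$ are negligible by {\bf P5a}. So \eqref{sums} gives $\tP(|\Deep|\le j)\le(j+1)\chi_0$ in the limit model. The left side is positive for large $j$, because $\Deep$ is finite. \qed

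\section{Probability of the first visit of a set}\label{visit}

From now on the graph is typical, and the walk runs in continuous time with jump rate one. This does not change $\E_u\tau$. It changes $\tau$ by $O(\sqrt\tau)$ in probability, which is negligible in \eqref{law}.

Let $U(s')$ be the set of actors that the stationary walk has not visited by time $\vol\cdot s'$. The next lemma is a form of the inequalities of Aldous and Brown \cite{AB}. We include the short proof.

\begin{lem}\label{AB}
For every nonempty proper subset $A$ of $\C$ and every $s'\ge0$,
\[
\Bigl(1-\frac{\trel}{\vol\cdot\rho(A)}\Bigr)e^{-s'/\rho(A)}\le\Prob_\pi(A\subseteq U(s'))\le\exp\Bigl\{-\frac{s'}{\rho(A)+\trel/\vol}\Bigr\}.
\]
\end{lem}

\begin{proof}
Let $\lambda_1\le\lambda_2\le\dots$ be the Dirichlet eigenvalues of the walk killed on $A$, with eigenfunctions $f_i$ orthonormal in $L^2(\pi)$. The probability equals $\sum_i(\pi f_i)^2e^{-\lambda_i\vol\cdot s'}$, and $\sum_i(\pi f_i)^2\le1$.

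Now $1/\lambda_1$ is the maximum of $\vol\cdot((\pi f)^2+\mathrm{Var}_\pi f)/\En(f)$ over functions $f$ that vanish on $A$. So \eqref{rhoA} gives
\[
\vol\cdot\rho(A)\le1/\lambda_1\le\vol\cdot\rho(A)+\trel .
\]
Finally, $(\pi f_1)^2=1-\mathrm{Var}_\pi f_1\ge1-\trel\lambda_1$.
\end{proof}

\begin{lem}\label{joint}
Fix $k\ge1$. Let $v_1,\dots,v_k\in\Set$ lie in distinct traps, and put $\epsilon=n^{-1/2}+\max_{i\ne j}|\Gamma(v_i,v_j)|$. Then $\epsilon\le M+2$. For all $A_i\subseteq\Deep(v_i)$ and $0\le s'\le2s$,
\[
\Prob_\pi\Bigl(\bigcup_i(A_i\cup\{v_i\})\subseteq U(s')\Bigr)=\exp\Bigl\{-\sum_i\frac{s'}{\rho(v_i)-\delta_{v_i}(A_i)}+O(\epsilon)\Bigr\}.
\]
\end{lem}

\begin{proof}
Let $x_i$ be the head of the $i$-th trap. For actors $u,u'$ in the $i$-th and $j$-th traps, with $i\ne j$, two applications of Fact \ref{pendant} give $\Gamma(u,u')=\Gamma(x_i,x_j)+O(n^{-1/2})$. Hence $\Gamma(u,u')=O(\epsilon)$. Also $|\Gamma(x_i,x_j)|\le\sqrt{\rho(x_i)\rho(x_j)}\le M+1$, which bounds $\epsilon$.

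Write a probability measure on the union as $\mu=\sum q_i\mu_i$, where $\mu_i$ is a probability measure on $A_i\cup\{v_i\}$. Then $\|\mu-\pi\|^2=\sum q_i^2\|\mu_i-\pi\|^2+O(\epsilon)$. Minimising over $\mu$ gives
\[
\rho\Bigl(\bigcup_i(A_i\cup\{v_i\})\Bigr)=\Bigl(\sum_i\frac1{\rho(A_i\cup\{v_i\})}\Bigr)^{-1}+O(\epsilon).
\]
By Fact \ref{pendant}, $\rho(A_i\cup\{v_i\})=\rho(v_i)-\delta_{v_i}(A_i)+O(n^{-1/2})$. All these resistances are of order $\ln n$, while $s'=O(\ln^2n)$ and $\trel/\vol=O(n^{-1/2})$. The claim now follows from Lemma \ref{AB}.
\end{proof}

\section{Cover time}\label{cover}

\subsection{The limit law}

We start the walk from $\pi$. Let $U=U(s')$, where $s'=s+O(n^{-1/2})$. By Lemma \ref{AB} and {\bf P5a},
\begin{equation}\label{inS}
\Prob_\pi(U\not\subseteq\Set)=o(1).
\end{equation}
Let $X$ be the number of $v\in\Set$ with $v\in U$ and $\Deep(v)\cap U=\emptyset$. Each trap contributes at most one to $X$. If $U\subseteq\Set$, then the deepest unvisited actor of every trap that meets $U$ is counted. So $\Prob_\pi(U=\emptyset)=\Prob_\pi(X=0)+o(1)$.

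We compute the $k$-th factorial moment of $X$. Call $(v_1,\dots,v_k)\in\Set^k$ \emph{separated} if its members lie in distinct traps and $|\Gamma(v_i,v_j)|\le\ln^{-3}n$ for $i\ne j$. By {\bf P5b} and $s=\theta r_0^2$,
\[
\frac{s'}{\rho(v)-\delta_v(A)}=\frac{s}{\rho(v)}+\theta\delta_v(A)+O\Bigl(\frac{M^2}{\sqrt{\ln n}}\Bigr).
\]
Apply inclusion--exclusion over the sets $A_i\subseteq\Deep(v_i)$, and then Lemma \ref{joint}. All members of a separated tuple are counted by $X$ with probability
\[
\prod_ip_{v_i}\cdot\Bigl(\prod_i\Xi(v_i)+O\bigl(2^{kM}M^2\ln^{-1/2}n\bigr)\Bigr).
\]
The error term is $o(1)$ because $M\le\ln\ln\ln n$.

By {\bf P0}, {\bf P4} and {\bf P5}, the sum of $\prod_ip_{v_i}$ over the other tuples is at most $n^{-1/2+o(1)}$. A tuple with two distinct members in one trap is never counted. A tuple with members in distinct traps is counted with probability at most $e^{O(M)}\prod_ip_{v_i}$, by Lemma \ref{joint}. Hence, by {\bf P5c},
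\[
\E_\pi X(X-1)\cdots(X-k+1)=\Bigl(\sum_{v\in\Set}p_v\Xi(v)\Bigr)^k+o(1)\to(\alpha\chi e^{-y})^k .
\]
So $X$ is asymptotically Poisson with mean $e^{\beta-y}$, and
\begin{equation}\label{stationary}
\Prob_\pi(U=\emptyset)\to\exp\{-e^{\beta-y}\}.
\end{equation}

Now start the walk from any $u\in\C$. Put $t=\vol\cdot s$ and $t_0=n^{1/2-\eps}$. By {\bf P2}, the law of the walk at time $t_0$ has density $1+O(n^{-10})$ with respect to $\pi$, from every starting point. Let $U'\subseteq U''$ be the sets of actors not visited during $[t_0,t]$ and $[2t_0,t]$ respectively.

Condition on the path up to time $t_0$. By \eqref{inS} and Lemma \ref{joint}, the probability that $U''$ meets this path is at most
\[
o(1)+O\bigl(t_0\max_{v\in\Set}p_v\bigr)=o(1).
\]
If it does not meet the path, then $U'$ is exactly the set of actors not visited during $[0,t]$. Applying \eqref{stationary} to $U'$ gives
\begin{equation}\label{anystart}
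\Prob_u(\tau\le\vol\cdot s)\to\exp\{-e^{\beta-y}\}\qquad\text{uniformly in }u .
\end{equation}
Replacing $y$ by $\beta+y$ proves \eqref{law}.

\subsection{Upper bound}

To prove \eqref{mean}, take $\ell$, $s$ and $\Set$ for $y=0$, and put
\[
\hat\tau=\frac{2\theta}{\ell}\Bigl(\frac\tau\vol-s\Bigr).
\]
Then \eqref{mean} says that $\max_u\E_u\hat\tau\to\beta+\gamma$. By \eqref{anystart}, the law of $\hat\tau$ converges, uniformly in $u$, to a Gumbel law with mean $\beta+\gamma$. It remains to control the tails.

By {\bf P5}, $\sum_ve^{-s/(\rho(v)+1/2)}=O(1)$. For $s'\ge s$, Lemma \ref{AB} and {\bf P3} give
\[
\Prob_u(\tau>t_0+\vol\cdot s')\le2\sum_ve^{-s'/(\rho(v)+1/2)}\le Ce^{-c(s'-s)/\ln n}.
\]
So $\Prob_u(\hat\tau>z)\le Ce^{-cz}$ for all $z\ge0$, and $\max_u\E_u\hat\tau\le\beta+\gamma+o(1)$.

\subsection{Lower bound}

It suffices to bound $\E_\pi\hat\tau$ from below. Let $\Set_0=\{v\in\Set:\Deep(v)=\emptyset\}$. Its members lie in distinct traps, and $|\Set_0|=n^{1/2+o(1)}$ by {\bf P5b} and {\bf P5c}. For $0\le s'\le s$ we have, by {\bf P3} and {\bf P5c},
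\[
\Lambda:=\sum_{v\in\Set_0}e^{-s'/\rho(v)}\ge c\,e^{c(s-s')/\ln n}.
\]
By {\bf P5b} the terms of this sum differ by factors $n^{o(1)}$. So each of them is at most $n^{-1/2+o(1)}\Lambda$.

Let $X_0=|\Set_0\cap U(s')|$. Lemma \ref{joint} with $k=1,2$ and {\bf P4} give
\begin{align*}
\E_\pi X_0&=(1+O(n^{-1/2}))\Lambda,\\
\E_\pi X_0(X_0-1)&\le\bigl(1+O(\ln^{-3}n)+e^{O(M)}n^{-1/2+o(1)}\ln^{14}n\bigr)\Lambda^2 .
\end{align*}
By Chebyshev's inequality, $\Prob_\pi(\tau\le\vol\cdot s')\le C/\Lambda+O(\ln^{-3}n)$. In other words,
\[
\Prob_\pi(\hat\tau\le-z)\le Ce^{-cz}+O(\ln^{-3}n)\qquad\text{for }z\ge0 .
\]
Since $\hat\tau\ge-\ell/2$, the negative part of $\hat\tau$ is uniformly integrable. Hence $\E_\pi\hat\tau\ge\beta+\gamma-o(1)$.

This proves \eqref{mean}, and \eqref{first} follows by {\bf P0}. The proof of Theorem \ref{main} is complete. \qed

\section{Conclusions}

We found the cover time of the giant component of a sparse affiliation network up to an error $o(n\ln n)$, together with its limit law. The leading constant depends on two quantities. One is the number of edges, to which large cliques contribute most. The other is the exponent $\theta$, in which a clique of size $k$ is damped by the factor $b^{k-2}$ and counted with resistance $2/k$. The term $\frac12\ln\ln n$ and the Gumbel law are the same for all degree distributions that we allow, with or without clustering.

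Two cases lie outside our assumptions. If (A4) fails, pendant trees are rare or absent, and a different mechanism sets the cover time; compare \cite{ACF,CFL}. If the numbers $d_v$ have infinite variance, then $\B$ has many short cycles and our collision bounds do not apply.

\section*{Appendix}
\appendix

\section{Proof of Lemma \ref{props}: properties {\bf P0--P4}}\label{appA}

In the appendix $g,h,a,b,\psi,\theta$ refer to the limit model. Put $\xi=1-ab$.

We use the following result of van der Hofstad, Komj\'athy and Vadon \cite{HKV2} on the bipartite configuration model. Assume (A1)--(A3). Then whp the largest component has $(\xi+o(1))N$ links, and all other components have $o(n)$ vertices. For each fixed $k$, the largest component contains $(\Prob(K=k)(1-b^k)+o(1))m$ attributes of degree $k$.

Explore the configuration breadth first from a given vertex, creating one link per step. An unmatched half-link at a discovered vertex is \emph{active}.

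\begin{lem}\label{explore}
There is $c>0$ such that, for large $n$ and $1\le j\le0.6\,\xi N$, the probability that the exploration makes $j$ steps and then has at most $cj$ active half-links is at most $3e^{-cj}$. The same holds, uniformly, after deleting an equal number of half-links, at most $N/\ln^2n$, from each side.
\end{lem}

\begin{proof}
Such deletions preserve (A1)--(A3) with the same limits. So it suffices to treat the original model, for $u=j/N\le2\xi/3$.

Give the half-links independent exponential labels of mean one. In each step, match the current active half-link to the unmatched half-link of the opposite side with the smallest label. If no half-link is active, continue from any unmatched one. Let $X_j$ and $X_j'$ be the largest labels selected in this way during $j$ steps, on the actor side and the attribute side respectively (zero if there are none). By lack of memory the matching is uniform, and
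\[
X_j+X_j'=\sum_{i<j}\frac{E_i}{N-i}
\]
with independent exponential variables $E_i$ of mean one.

Let $V(x)$ be the total degree of the actors that have a label at most $x$. Define $V'(x)$ in the same way for attributes. If the exploration lasts $j$ steps, every actor counted by $V(X_j)$ has been discovered. So if at most $\delta j$ half-links are then active,
\begin{equation}\label{fewactive}
V(X_j)\le(1+\delta)j,\qquad V'(X'_j)\le(1+\delta)j .
\end{equation}

The limits of $\E V(x)/N$ and $\E V'(x)/N$ are $P(x)=1-e^{-x}g(e^{-x})$ and $\bar P(x)=1-e^{-x}h(e^{-x})$. We claim that
\begin{equation}\label{gap}
P^{-1}(u)+\bar P^{-1}(u)<|\ln(1-u)|\qquad\text{for }0<u<\xi .
\end{equation}
Otherwise $z=e^{-P^{-1}(u)}$ and $z'=e^{-\bar P^{-1}(u)}$ satisfy $zz'\le1-u=zg(z)=z'h(z')$. Then $z'\le g(z)$ and $z\le h(z')\le h(g(z))$. As $z<1$, this forces $z\le a$. Hence $1-u\le ab$, a contradiction.

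As $u\to0$, the ratio of the two sides of \eqref{gap} tends to $(1+g'(1))^{-1}+(1+h'(1))^{-1}$, which is less than $1$ by (A3). By compactness there is $\delta>0$ such that, for all $0<u\le2\xi/3$, the points $x=P^{-1}((1+3\delta)u)$ and $x'=\bar P^{-1}((1+3\delta)u)$ satisfy $x+x'\le(1-\delta)|\ln(1-u)|$.

So \eqref{fewactive} implies one of the events
\[
V(x)\le(1+\delta)j,\qquad V'(x')\le(1+\delta)j,\qquad X_j+X_j'\le(1-\delta)|\ln(1-u)| .
\]
Restrict $V(x)$ to actors whose degree is below a large constant. Since $\E D^2<\infty$, its mean is still at least $(1+2\delta)j$, uniformly in $j$. It is now a sum of independent bounded variables. By Chernoff's bound the first event has probability at most $e^{-cj}$, and so has the second. The sum $X_j+X_j'$ has mean $(1+O(1/N))|\ln(1-u)|$, and its weights differ by a factor of at most $3$. So the third event also has probability at most $e^{-cj}$.
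\end{proof}

For a vertex set $A$ of the configuration, let $i(A)$ be the number of links inside $A$, and $\partial(A)$ the number of links leaving it.

\begin{fact}\label{iso}
Whp every connected set $A$ with $\ln^2n\le i(A)\le0.6\,\xi N$ has $\partial(A)>i(A)/\ln^2n$.
\end{fact}

\begin{proof}
Fix $j=i(A)$, a vertex of $A$, and the set of at most $j/\ln^2n$ links leaving $A$. For given $j$ there are $O(n)e^{O(j/\ln n)}$ choices. Given that these links are present, the rest is a configuration model in which $A$ is a component with $j$ links. By Lemma \ref{explore} this has probability at most $3e^{-cj}$. The sum over $j\ge\ln^2n$ is $o(1)$.
\end{proof}

\noindent{\bf P0.} The expected number of $4$-cycles is $O\bigl((\sum d_v^2)^2(\sum k_w^2)^2/N^4\bigr)=O(1)$, so whp there are at most $\ln n$. Hence $\vol=\sum k_w(k_w-1)-O(\ln n)$, where the sum is over the giant. By \cite{HKV2} and (A2),
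\[
\frac\vol n\to\frac{\E D}{\E K}\,\E\bigl[K(K-1)(1-b^K)\bigr]=\E D\,\bigl(h'(1)-b^2h'(b)\bigr).
\]
The other components have $o(N)$ links. By Fact \ref{iso} they have fewer than $\ln^2n$.

Fact \ref{iso} also excludes pendant trees with between $\ln^2n$ and $0.6\,\xi N$ links. A larger pendant tree would contain one in this range, because passing to the largest branch divides the size by at most $2\Delta$. For the same reason the giant is not a tree.

\medskip\noindent{\bf P1, P2.} Let $A$ be a connected set that carries at most half of the total degree of the giant. Then $i(A)\le0.6\,\xi N$ and $\partial(A)\ge1$. By Fact \ref{iso}, its total degree $2i(A)+\partial(A)$ is at most $3\ln^2n\cdot\partial(A)$. Summing over components extends this bound to sets that are not connected.

Let $c_f$ be the mean of $f$ with weights $\deg_\B$. Cheeger's inequality for the giant of $\B$ gives
\[
\sum_x\deg_\B(x)(f(x)-c_f)^2\le18\ln^4n\sum_{\text{links }vw}(f(v)-f(w))^2\le18\ln^4n\cdot\En^*(f).
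\]
By \eqref{star}, $\En^*(f)\le(1+\ln n)\En(f)$. This proves the first part of {\bf P1}. Since $\deg_\G(v)\le\Delta d_v$, it follows that
\[
\vol\cdot\bigl(\mathrm{Var}_\pi f+(\pi f-c_f)^2\bigr)=\sum_v\deg_\G(v)(f(v)-c_f)^2\le\Delta\ln^6n\cdot\En(f).
\]
This gives the second part of {\bf P1}, and {\bf P2}.

\medskip\noindent{\bf P3.} By Lemma \ref{explore}, whp every exploration in the giant has more than $cj$ active half-links after $j$ steps, for all $C\ln n\le j\le\xi N/2$. The first $C\ln n$ generations contain at least $C\ln n$ links. At the end of a generation all active half-links lie on one side, so each of them creates its own link. Each further generation therefore multiplies the number of links by at least $1+c$. So around every $v\in\C$ there is a ball of radius $O(\ln n)$ whose total degree is at least $\ln^6n$.

Let $\mu$ be the probability measure on this ball proportional to $\deg_\B$. The Cauchy--Schwarz inequality along paths of $\G$ gives $|f(v)-\mu f|^2=O(\ln n)\En(f)$. By {\bf P1}, $|\mu f-\pi f|\le2\En(f)^{1/2}$. Hence $\rho(v)=O(\ln n)$.

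\medskip\noindent{\bf P4.} Apply {\bf P1} to $f=\Gamma(u,\cdot)$. Here $\pi f=0$ and $\En(f)=\rho(u)=O(\ln n)$. Thus $c_f=o(\ln^{-3}n)$ and $\sum_v(f(v)-c_f)^2=O(\ln^7n)$. So $|f(v)|>\ln^{-3}n$ holds for $O(\ln^{13}n)$ actors. \qed

\section{Proofs of Corollaries \ref{models}, \ref{ER} and Fact \ref{compare}}

\begin{proof}[Proof of Corollary \ref{models}]
In the active and passive models, the bipartite graph is uniform given its degrees. In the inhomogeneous model put $q_{vw}=x_vy_w/\sqrt{nm}$, and replace the link probabilities by $q_{vw}/(1+q_{vw})$. The new graph is uniform given its degrees. In probability, $\max q_{vw}\to0$ and $\sum q_{vw}^2=O(1)$. So the squared Hellinger distance between the two models is $O(\sum q_{vw}^3)=o(1)$.

In each model, (A1) and (A2) hold in probability by the law of large numbers and the moment assumption. One of $D,K$ is mixed Poisson, so (A4) holds. Apply Theorem \ref{main} conditionally on the degrees.
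\end{proof}

\begin{proof}[Proof of Corollary \ref{ER}]
With all $k_w=2$, the bipartite configuration is the ordinary configuration model with each edge subdivided. That model is simple with probability bounded away from zero \cite[Theorem 1.1]{Janson}. This gives the first claim.

The graph $G(n,c/n)$ is uniform given its degrees. Whp its degrees are at most $\ln n$, and the number of vertices of each degree is within $n^{2/3}$ of its Poisson value. Hence $\theta_n=\theta+O(n^{-1/4})$, where $\theta=-\ln(c(1-x))=cx-\ln c$. The number of edges of the giant has fluctuations of order $\sqrt n$ around $\frac12cx(2-x)n$ \cite{PW}. Both relative errors are $o(1/\ln n)$, so they are absorbed in \eqref{mean} and \eqref{law}.
\end{proof}

\begin{proof}[Proof of Fact \ref{compare}]
Fix $\kappa$ and let $c\to\infty$. Since $a$ decreases in $c$, we get $b\to0$, $a\to e^{-\kappa}$ and $-\ln b\sim c(1-e^{-\kappa})/\kappa$. The expectation in \eqref{Psi} lies between $e^{\theta-\kappa b}$ and $e^\theta$. So $\theta\sim-\ln b$ and $\Psi\to\kappa/(4(1-e^{-\kappa}))$. On the other hand, $\Psi_0\to1/4$.

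Now fix $c$ and let $\kappa\to\infty$. Then $b\to1$, $a\to1-x$, and $\Pi\to\infty$ in probability. For every fixed $t$ we get $\psi(t)\to c(1-x)<1$. Hence $\theta\to\infty$ and $\Psi\to0$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ACF} M. Abdullah, C. Cooper, A. Frieze, Cover time of a random graph with given degree sequence, \emph{Discrete Math.} 312 (2012).
\bibitem{Aldous} D. Aldous, \emph{Probability Approximations via the Poisson Clumping Heuristic}, Springer, 1989.
\bibitem{AB} D. Aldous, M. Brown, Inequalities for rare events in time-reversible Markov chains I, in \emph{Stochastic Inequalities}, IMS Lecture Notes 22, 1992.
\bibitem{Belius} D. Belius, Gumbel fluctuations for cover times in the discrete torus, \emph{Probab. Theory Related Fields} 157 (2013).
\bibitem{BKW} I. Benjamini, G. Kozma, N. Wormald, The mixing time of the giant component of a random graph, \emph{Random Structures Algorithms} 45 (2014).
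\bibitem{BHT} N. Berestycki, J. Hermon, L. Teyssier, On the universality of fluctuations for the cover time, arXiv:2202.02255.
\bibitem{BG} S. Blackburn, S. Gerke, Connectivity of the uniform random intersection graph, \emph{Discrete Math.} 309 (2009).
\bibitem{BS} J. Blanchet, A. Stauffer, Characterizing optimal sampling of binary contingency tables via the configuration model, \emph{Random Structures Algorithms} 42 (2013).
\bibitem{Bl} M. Bloznelis, Degree and clustering coefficient in sparse random intersection graphs, \emph{Ann. Appl. Probab.} 23 (2013).
\bibitem{BD} M. Bloznelis, J. Damarackas, Degree distribution of an inhomogeneous random intersection graph, \emph{Electron. J. Combin.} 20 (2013).
\bibitem{BJR} M. Bloznelis, J. Jaworski, K. Rybarczyk, The cover time of a random walk in affiliation networks, arXiv:1910.09639.
\bibitem{CF} C. Cooper, A. Frieze, The cover time of the giant component of a random graph, \emph{Random Structures Algorithms} 32 (2008).
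\bibitem{CFL} C. Cooper, A. Frieze, E. Lubetzky, Cover time of a random graph with a degree sequence II: allowing vertices of degree two, \emph{Random Structures Algorithms} 45 (2014).
\bibitem{DLP} J. Ding, J. R. Lee, Y. Peres, Cover times, blanket times, and majorizing measures, \emph{Ann. of Math.} 175 (2012).
\bibitem{FR} N. Fountoulakis, B. Reed, The evolution of the mixing rate of a simple random walk on the giant component of a random graph, \emph{Random Structures Algorithms} 33 (2008).
\bibitem{FPT} A. Frieze, W. Pegden, T. Tkocz, On the cover time of the emerging giant, arXiv:1808.09608.
\bibitem{GJ} E. Godehardt, J. Jaworski, Two models of random intersection graphs for classification, in \emph{Exploratory Data Analysis in Empirical Research}, Springer, 2003.
\bibitem{HK} L. Hartung, A. Klippel, Second-order cover time of random regular graphs, arXiv:2610.26363.
\bibitem{HKV1} R. van der Hofstad, J. Komj\'athy, V. Vadon, Random intersection graphs with communities, \emph{Adv. in Appl. Probab.} 53 (2021).
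\bibitem{HKV2} R. van der Hofstad, J. Komj\'athy, V. Vadon, Phase transition in random intersection graphs with communities, \emph{Random Structures Algorithms} 60 (2022).
\bibitem{Janson} S. Janson, The probability that a random multigraph is simple II, \emph{J. Appl. Probab.} 51A (2014).
\bibitem{JL} S. Janson, M. Luczak, A new approach to the giant component problem, \emph{Random Structures Algorithms} 34 (2009).
\bibitem{KSS} M. Kiwi, M. Schepers, J. Sylvester, Cover and hitting times of hyperbolic random graphs, arXiv:2207.06956.
\bibitem{Koval} V. Koval, Peripheral traps and lower bounds on mixing times for random walks on sparse heavy-tailed random intersection graphs, arXiv:2608.10190.
\bibitem{LPP} R. Lyons, R. Pemantle, Y. Peres, Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes, \emph{Ann. Probab.} 23 (1995).
\bibitem{LP} R. Lyons, Y. Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.
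\bibitem{NSW} M. Newman, S. Strogatz, D. Watts, Random graphs with arbitrary degree distributions and their applications, \emph{Phys. Rev. E} 64 (2001).
\bibitem{PW} B. Pittel, N. Wormald, Counting connected graphs inside-out, \emph{J. Combin. Theory Ser. B} 93 (2005).
\bibitem{Zhai} A. Zhai, Exponential concentration of cover times, \emph{Electron. J. Probab.} 23 (2018).
\end{thebibliography}

\end{document}
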